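\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype,hyperref}
\usepackage[T1]{fontenc}
\usepackage[capitalise]{cleveref}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Homf}{\Hom^{\mathrm{fin}}}
\newcommand{\Dabs}{D^{\mathrm{abs}}}
\newcommand{\Dc}{D^{\mathrm{II}}_c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
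\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}

\title{Dualisable categories are derived categories of second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which categories occur as derived categories of second kind of (curved) dg algebras whose underlying graded algebra has finite global dimension.
They are precisely the dualisable categories, and each of them arises in global dimension at most two.
The compactly generated derived category of second kind, which is Koszul dual to the extended bar construction, is shown to be the part generated by compact objects.
It can vanish when the whole category does not, and the two can differ for a finitely presented curved algebra.
\end{abstract}
\maketitle

\section{Introduction}

The distinction between differential homological algebra of the first and of the second kind is due to Husemoller, Moore and Stasheff \cite{HMS74}; it was lifted to the level of triangulated categories by Positselski \cite{Pos11} and Becker \cite{Bec14}.
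Derived categories of second kind are now the standard setting for Koszul duality, for matrix factorisations and, more generally, for modules over curved algebras, where quasi-isomorphisms make no sense.

For the first kind it is well understood which categories one obtains: by Keller's theorem \cite{Kel94a}, the derived categories of small differential graded (dg) categories are the compactly generated ones.
For the second kind there are several definitions, giving the absolute derived, coderived and contraderived categories of a (curved) dg algebra $A$.
All of them agree when the graded algebra $A^\#$, obtained by forgetting the differential, has finite global dimension \cite[Theorem 3.6]{Pos11}.
Their common value $\Dabs(A)$ is then very concrete: it is the homotopy category of \emph{twisted} modules, that is, of dg modules which are free over $A^\#$.

Guan and Lazarev \cite{GL21} singled out the subcategory $\Dc(A)$ generated by the finitely generated twisted modules, and proved that it is equivalent to the coderived category of a coalgebra, the extended bar construction of $A$.
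This subcategory is the basis of global Koszul duality \cite{BL23} and of subsequent work such as \cite{GHLR, HR25}.
The problem of comparing it with the whole of $\Dabs(A)$ is discussed in \cite[Question 3.8]{Pos11} and \cite[Section 3.3]{GL21}, and the two are known to coincide in the following situations:
\begin{enumerate}
\item $A^\#$ has finite global dimension and is Noetherian \cite{Pos11} or, more generally, coherent \cite[Corollary 8.20]{PS22}, see also \cite{PS24};
\item $A$ is the cobar construction of an arbitrary curved coalgebra \cite[Theorem 6.7]{Pos11}.
\end{enumerate}
Neeman \cite{Nee08} found a ring whose homotopy category of projective modules is not compactly generated, but an ungraded ring with this property must have infinite global dimension.
Is finite global dimension enough on its own? If not, which categories appear?

We answer both questions.
The relevant notion is that of a \emph{dualisable} category \cite{Lur18, Efi24}, the class of large categories to which Efimov has extended algebraic K-theory.
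Besides the compactly generated categories it contains sheaves on locally compact Hausdorff spaces, almost modules and nuclear modules, and a dualisable category may have no nonzero compact objects at all.
We prove the following.
\begin{enumerate}
\item If $A$ is a curved dg algebra and $A^\#$ has finite global dimension, then $\Dabs(A)$ is dualisable, and $\Dc(A)$ is the subcategory generated by its compact objects (\cref{thm:dualisable}).
\item Conversely, \emph{every} dualisable category is equivalent to $\Dabs(A)$ for a dg algebra $A$ such that $A^\#$ has global dimension at most two.
The free module $A$ can be made to correspond to any prescribed compact object (\cref{thm:realisation}).
\item There is a finitely presented curved algebra $B$ of finite global dimension with $\Dc(B)\neq\Dabs(B)$ (\cref{prop:fp}).
\end{enumerate}
The first two statements together form a counterpart of Keller's theorem for the second kind.
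The number two is the best possible, since in global dimension at most one the category is always compactly generated.
In particular, the category of all sheaves of complexes on a manifold is the homotopy category of twisted modules over a single dg algebra, while Koszul duality for this algebra sees only what the perfect local systems generate.

That dualisable categories are generated by telescopes of compact morphisms is a theme of \cite{Kra05, Lur18, Efi24}.
For (1) we show that the role of compact morphisms is played by the morphisms of finite rank between twisted modules.
For (2) the difficulty is to produce such telescopes without leaving global dimension two.
This is done by an explicit dg algebra $U$, whose twisted modules glue contractible pieces into telescopes; the infinite divisibility built into $U$ is modelled on Keller's counterexample to the smashing conjecture \cite{Kel94b} and on Efimov's categorical Urysohn lemma \cite{Efi24}.
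The algebra $A$ is then obtained from $U$ by adjoining free generators.

\subsection{Notation and conventions}

We work over a field $k$, with cohomological $\mathbb{Z}$-gradings and suspension $\Sigma$.
A curved dg algebra is a triple $(A,d,h)$ with $h\in A^2$, $dh=0$ and $d^2=[h,-]$; a dg algebra is the case $h=0$.
Modules are right modules, and a dg module satisfies $d^2m=-mh$.
The complex of all homogeneous $A^\#$-linear maps is written $\Hom_A(M,N)$, and its cocycles of degree zero are called closed morphisms.
The ordinary derived category of a dg algebra or dg category $R$ is written $D(R)$; we identify it with the homotopy category of K-projective modules.

Homological dimensions always refer to graded modules over $A^\#$ and take no account of the differential.
\emph{Global dimension} means right global dimension.
The \emph{Hochschild dimension} of a graded algebra is its projective dimension as a bimodule over itself; it bounds both the left and the right global dimension, and it is subadditive under tensor products.

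By a \emph{linear category} we mean a presentable stable $k$-linear $\infty$-category, and a functor between such is \emph{continuous} if it is $k$-linear and preserves colimits.
We pass freely between dg categories and $k$-linear stable $\infty$-categories \cite{Coh13}.
A linear category $\cC$ is \emph{dualisable} if it is a retract, by continuous functors, of a compactly generated one; this is equivalent to dualisability for the Lurie tensor product \cite[Proposition D.7.3.1]{Lur18}.
We need one general fact, for which see \cite[Section 2]{Efi24}: in this case the colimit functor $\Ind(\cC^{\omega_1})\to\cC$, where $\cC^{\omega_1}$ denotes the $\omega_1$-compact objects, has a fully faithful left adjoint.
The adjoint is $k$-linear since $D(k)$ is rigid.
Thus $\cC$ is a localising subcategory of a compactly generated linear category, and the inclusion has a continuous right adjoint.

The \emph{telescope} $\Tel(M_n)$ of a sequence of closed morphisms $f_n\colon M_n\to M_{n+1}$ is the cone of the endomorphism $1-(f_n)$ of $\bigoplus_n M_n$.
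Passing to a subsequence does not change its homotopy type.
Consequently, if every $f_n$ factors through an object of a localising subcategory, then the telescope belongs to that subcategory.

\section{Finite rank morphisms}

\subsection{Twisted modules and the absolute derived category}

\begin{defn}
Let $A$ be a curved dg algebra.
A dg $A$-module $P$ is \emph{twisted} if $P^\#$ is free, and \emph{graded-projective} if $P^\#$ is projective.
The dg category of twisted modules is denoted $\Tw(A)$.
A dg module is \emph{absolutely acyclic} if it lies in the thick subcategory of the homotopy category generated by the total modules of short exact sequences.
The quotient by this subcategory is $\Dabs(A)$.
\end{defn}

For a graded $A^\#$-module $M$, let $G(M)$ be the dg module freely generated by $M$.
It is contractible, and $G(M)^\#$ is an extension of $\Sigma^{-1}M$ by $M$.
By adding $G(M)$ for a large free module $M$, any graded-projective dg module can be made twisted without changing its homotopy type.

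\begin{thm}\label{thm:pos} \cite[Theorems 3.5 and 3.6]{Pos11}
Suppose that $A^\#$ has finite global dimension. Then:
\begin{enumerate}
\item the absolutely acyclic modules are closed under direct sums and products, so that $\Dabs(A)$ is also the coderived and the contraderived category of $A$;
\item $\Hom_A(P,Z)$ is acyclic if $P$ is graded-projective and $Z$ is absolutely acyclic;
\item the functor $H^0\Tw(A)\to\Dabs(A)$ is an equivalence.
\end{enumerate}
\end{thm}

In this situation we regard $\Dabs(A)$ as a linear category by means of $\Tw(A)$.
It is presentable because it comes from a combinatorial model structure \cite[Proposition 1.3.6]{Bec14}.
Coproducts in it are direct sums, and the colimit of a sequence of dg modules is isomorphic in $\Dabs(A)$ to its telescope.
The category $\Dc(A)$ of \cite{GL21} is the localising subcategory generated by the finitely generated twisted modules.

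\subsection{Dualisability}

\begin{defn}
A homogeneous map between twisted modules has \emph{finite rank} if its image is contained in a finitely generated $A^\#$-submodule.
\end{defn}

If a submodule $L$ is finitely generated then so is $L+dL$, so these maps form a subcomplex $\Homf_A(P,Q)$ of $\Hom_A(P,Q)$.
They form a two-sided ideal in $\Tw(A)$, and $\Homf_A(P,-)$ commutes with direct sums.

\begin{thm}\label{thm:dualisable}
Let $A$ be a curved dg algebra such that $A^\#$ has finite global dimension.
\begin{enumerate}
\item The category $\Dabs(A)$ is dualisable.
\item Its compact objects are the retracts of finitely generated twisted modules. Thus $\Dc(A)$ is the localising subcategory generated by the compact objects.
\item If the global dimension is at most one, then $\Dc(A)=\Dabs(A)$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas, in which $g\geq1$ denotes an upper bound for the global dimension.
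Call a closed morphism of dg modules \emph{projective} if, as a map of $A^\#$-modules, it factors through a projective module.

\begin{lem}\label{lem:lift}
For every dg module $N$ there are a twisted module $P$ and a closed morphism $\pi\colon P\to N$ with absolutely acyclic cone, such that any composite $M\to N$ of $g$ projective morphisms lifts along $\pi$ up to homotopy.
\end{lem}

\begin{proof}
Let $Z$ be the total module of a short exact sequence $0\to Z_1\to Z_2\to Z_3\to0$.
Since $\Hom_A(M,-)$ is left exact, $\Hom_A(M,Z)$ is quasi-isomorphic, naturally in $M$, to a shift of the cokernel of $\Hom_A(M,Z_2)\to\Hom_A(M,Z_3)$.
A projective morphism $M'\to M$ induces zero on this cokernel, and hence on $H^*\Hom_A(-,Z)$.
By the long exact sequence, a composite of $g$ projective morphisms induces zero on $H^*\Hom_A(-,Z)$ whenever $Z$ is an iterated extension, in the homotopy category, of $g$ such total modules.

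Now use modules of the form $G(M)$ with $M$ free to construct an exact sequence of dg modules
\[
0\to P_g\to\dots\to P_1\to P_0\to N\to0 .
\]
The last kernel $P_g$ is graded-projective by the choice of $g$.
Let $P$ be the total module of $P_\bullet$, made twisted by adding a contractible summand.
The displayed sequence is spliced from $g$ short exact sequences, so the cone $Z$ of $P\to N$ is an iterated extension as above.
Hence the composite $M\to N\to Z$ is null-homotopic, which gives the lift.
\end{proof}

\begin{lem}\label{lem:telescope}
The countably generated twisted modules generate $\Dabs(A)$.
Each of them is homotopy equivalent to the telescope of a sequence of closed morphisms of finite rank between twisted modules.
\end{lem}

\begin{proof}
Fix a basis of a twisted module $Q$.
The differential of a basis element involves finitely many basis elements, so each of them lies in a dg submodule spanned by a countable part of the basis.
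Hence $Q$ has a continuous well-ordered filtration whose successive quotients are countably generated twisted modules.
If $\Hom_A(-,Y)$ is acyclic on all of these, then $\Hom_A(Q,Y)$ is the limit of a continuous tower of surjections with acyclic kernels, and so is acyclic.
Taking $Q=Y$ shows that the countably generated twisted modules have zero right orthogonal.
As $\Dabs(A)$ is presentable, they generate it.

Let $Q$ be countably generated.
Exhaust it by graded submodules $Q_0\subset Q_1\subset\cdots$, each spanned by finitely many basis elements, with $dQ_n\subset Q_{n+1}$.
Then $N_n=Q_n+dQ_n$ is a finitely generated dg submodule, and the inclusion $N_n\subset N_{n+1}$ is projective because it factors through $Q_{n+1}$.
After passing to a subsequence, each inclusion is a composite of $g$ projective morphisms.
Choose $\pi_n\colon P_n\to N_n$ as in \cref{lem:lift}, and lifts $\sigma_n\colon N_n\to P_{n+1}$ of the inclusions.
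The morphisms $\sigma_n\pi_n\colon P_n\to P_{n+1}$ have finite rank, and the $\pi_n$ form an isomorphism of sequences in the triangulated category $\Dabs(A)$.
Therefore $\Tel(P_n)\cong\Tel(N_n)\cong Q$.
\end{proof}

\begin{proof}[Proof of \cref{thm:dualisable}]
For (1), choose a sequence $(P_n)$ as in \cref{lem:telescope} for each isomorphism class of countably generated twisted modules, and let $\cP\subset\Tw(A)$ be the small full dg subcategory on all the $P_n$.
For a twisted module $Q$ consider the dg $\cP$-modules
\[
\Psi(Q)=\Homf_A(-,Q)\subset Y(Q)=\Hom_A(-,Q).
\]
Then $\Psi\colon\Dabs(A)\to D(\cP)$ is continuous.
Let $\Phi\colon D(\cP)\to\Dabs(A)$ be the continuous extension of the inclusion of $\cP$.
Explicitly, $\Phi(X)$ is the tensor product over $\cP$ of the bar resolution of $X$ with the inclusion functor; this is a twisted module.
Evaluation gives a natural morphism $\Phi Y(Q)\to Q$, which is a homotopy equivalence for $Q\in\cP$.

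Let $Q=\Tel(P_n)$.
The transition maps have finite rank, so they send $Y(P_n)$ into $\Psi(P_{n+1})$.
Hence
\begin{equation}\label{eq:interleave}
\Psi(Q)=\Tel(\Psi(P_n))\longrightarrow\Tel(Y(P_n))
\end{equation}
is a quasi-isomorphism.
Applying $\Phi$ and evaluating, we see that $\Phi\Psi(Q)\to Q$ is an equivalence.
Such modules $Q$ generate and $\Phi\Psi$ is continuous, so $\Phi\Psi\simeq\id$.
Thus $\Dabs(A)$ is a retract of $D(\cP)$.

For (2), it is clear that finitely generated twisted modules are compact.
Conversely, let $P$ be a compact twisted module.
The argument for \eqref{eq:interleave} shows that $\Homf_A(P,Q)\to\Hom_A(P,Q)$ is a quasi-isomorphism for $Q=\Tel(P_n)$.
Both sides are continuous in $Q$, so the same holds for $Q=P$.
Hence the identity of $P$ is homotopic to a closed morphism $f$ of finite rank, and $K=\Cone(1-f)$ is isomorphic to $P\oplus\Sigma P$.

Split a basis of $P$ so that $P^\#=P'\oplus P''$, where $P'$ is finitely generated and contains the image of $f$.
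The inclusion $\Sigma P''\subset K^\#$ extends to a closed morphism $G(\Sigma P'')\to K$.
For $p\in P''$ we have $d(\Sigma p)\equiv p$ modulo $P'\oplus\Sigma P^\#$, so the composite of this morphism with the projection onto $P''\oplus\Sigma P''$ is an isomorphism of graded modules.
Thus $G(\Sigma P'')$ is a contractible submodule of $K$ and a graded direct summand, and the quotient has underlying module $P'\oplus\Sigma P'$.
So $K$ is homotopy equivalent to a finitely generated twisted module.

For (3), the submodules $N_n\subset Q$ in the proof of \cref{lem:telescope} are now finitely generated and graded-projective, hence compact.
\end{proof}

\section{A dg algebra of dimension two}

Let $C$ be the contractible complex with basis $\alpha,\beta$ in degrees $0,-1$ and differential $\delta\beta=\alpha$.
Let $\pi_\alpha,\pi_\beta$ be the projections onto the two basis vectors.
In the dg algebra $\End(C)$ we have
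\begin{equation}\label{eq:C}
d\pi_\alpha=-\delta,\qquad d\pi_\beta=\delta,\qquad \pi_\beta\pi_\alpha=0,\qquad \delta=\pi_\alpha\delta\pi_\beta .
\end{equation}
A telescope of maps $t_n$ is made of contractible pieces, glued along the maps $\delta\otimes t_n$.
Consecutive gluing maps compose to zero, and imposing this relation directly leads to infinite global dimension.
We will instead derive it from the last two equations in \eqref{eq:C}.

\subsection{Construction}

\begin{defn}\label{def:U}
A \emph{ternary system} is a set $S=\coprod_{n\geq0}S_n$ with three maps $\lambda,\mu,\rho\colon S\to S$, each sending $S_n$ into $S_{n+1}$.
We associate two algebras to it.
\begin{enumerate}
\item The algebra $V$ is concentrated in degree zero and has generators $t_w$, $w\in S$, and relations $t_w=t_{\lambda w}t_{\mu w}t_{\rho w}$.
\item The dg algebra $U$ has generators $a_w,b_w$ of degree $0$ and $s_w$ of degree $1$, $w\in S$, relations
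\[
b_va_w=0,\qquad s_w=a_{\lambda w}s_{\mu w}b_{\rho w}\qquad(v,w\in S),
\]
and differential $da_w=-s_w$, $db_w=s_w$, $ds_w=0$.
\end{enumerate}
Both are augmented by sending all generators to zero.
\end{defn}

The relations of $U$ imply
\begin{equation}\label{eq:zero}
b_vs_w=s_va_w=s_vs_w=0\qquad(v,w\in S).
\end{equation}
The differential of each defining relation is a combination of the monomials in \eqref{eq:zero}, so $d$ is well defined.

\begin{prop}\label{prop:dimension}
For any graded set $Z$, the free product $U^\#*k\langle Z\rangle$ has Hochschild dimension at most two.
So does $V$.
\end{prop}

\begin{proof}
Let $F=k\langle a_w,b_w\rangle/(b_va_w)$.
This is a quadratic monomial algebra, hence Koszul \cite{Pri70}.
No two relations overlap, so its Koszul bimodule resolution has length at most two.

The algebra $B=U^\#*k\langle Z\rangle$ is the tensor algebra $T_F(N)$, where $N$ is the direct sum of the free $F$-bimodule on $Z$ and the bimodule with generators $s_w$ and relations $s_w=a_{\lambda w}s_{\mu w}b_{\rho w}$.
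The second summand is the colimit of the free bimodules on the sets $\{s_w:w\in S_n\}$.
So $N$ is the colimit of a sequence of free bimodules, and has projective dimension at most one.
It also follows that $N$, and hence $B$, is flat over $F$ on either side.
Therefore $B\otimes_F-\otimes_FB$ is exact and preserves free bimodules.
In the standard exact sequence
\[
0\to B\otimes_FN\otimes_FB\to B\otimes_FB\to B\to0
\]
the first term thus has projective dimension at most one, and the second at most two.
This proves the first claim.

The algebra $V$ is the colimit of the free algebras $V_n=k\langle t_w:w\in S_n\rangle$.
The kernel of the multiplication $V_n\otimes V_n\to V_n$ is a free $V_n$-bimodule.
Hence the kernel of $V\otimes V\to V$ is the colimit of a sequence of free $V$-bimodules, and has projective dimension at most one.
\end{proof}

\subsection{Twisted modules and telescopes}

Let $R$ be a dg algebra and $\tau\colon V\to R$ a morphism of dg algebras.
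Write $\tau_w=\tau(t_w)$, and use the same symbol for left multiplication by this element on the right module $R$.
By \eqref{eq:C}, the formulas
\[
a_w\mapsto\pi_\alpha\otimes\tau_w,\qquad b_w\mapsto\pi_\beta\otimes\tau_w,\qquad s_w\mapsto\delta\otimes\tau_w
\]
make $C\otimes R$ into a dg $U$-$R$-bimodule.

\begin{defn}
We denote by $\cL(\tau)$ the localising subcategory of $D(R)$ generated by the telescopes of all sequences
\begin{equation}\label{eq:sequence}
R\xrightarrow{\tau_{w_0}}R\xrightarrow{\tau_{w_1}}R\xrightarrow{\tau_{w_2}}\cdots,\qquad w_n\in S.
\end{equation}
\end{defn}

\begin{lem}\label{lem:factor}
Each map $\tau_w\colon R\to R$ factors through an object of $\cL(\tau)$.
\end{lem}

\begin{proof}
Put $v_n=\lambda^nw$, so that $\tau_{v_n}=\tau_{v_{n+1}}\tau_{\mu v_n}\tau_{\rho v_n}$.
These equations say that the maps $\tau_{v_n}$ define a morphism to $R$ from the colimit of the sequence $\tau_{\rho v_0},\tau_{\mu v_0},\tau_{\rho v_1},\tau_{\mu v_1},\dots$.
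Its restriction to the first term is $\tau_w$.
\end{proof}

\begin{prop}\label{prop:image}
For every twisted $U$-module $P$, the dg $R$-module $P\otimes_U(C\otimes R)$ is K-projective and belongs to $\cL(\tau)$.
The telescope of every sequence \eqref{eq:sequence} is of this form.
\end{prop}

\begin{proof}
Extension of scalars along $\tau$ preserves K-projectivity and sends $\cL(\id_V)$ into $\cL(\tau)$.
So for the first claim we may assume $R=V$.
Then $X=P\otimes_U(C\otimes V)$ is a complex of free modules over an ordinary algebra of finite global dimension, and is therefore K-projective.

Let $\fm$ be the augmentation ideal of $V$.
The algebra $U$ acts on $(C\otimes V)\otimes_Vk=C$ through its augmentation, so
\[
X\otimes_Vk\cong(P\otimes_Uk)\otimes C
\]
is contractible.
Hence $X$ is quasi-isomorphic to $X\otimes_V\fm$, which lies in the localising subcategory generated by $\fm$.
The augmentation ideal of $V_n$ is a free right $V_n$-module on $S_n$.
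It follows that $\fm$ is the colimit of the free right modules $kS_n\otimes V$ along the maps
\[
w\otimes v\mapsto\lambda w\otimes t_{\mu w}t_{\rho w}v .
\]
Each of these factors through a direct sum of maps $t_{\rho w}\colon V\to V$, and so through an object of $\cL(\id_V)$ by \cref{lem:factor}.
Thus $\fm$, and with it $X$, belongs to $\cL(\id_V)$.

For the second claim, let $P$ be free on generators $p_0,p_1,\dots$ of degree zero, with $dp_n=-p_{n+1}s_{w_n}$.
This is a twisted module by \eqref{eq:zero}.
In $P\otimes_U(C\otimes R)$ we have $d(p_n\otimes\alpha)=0$ and
\[
d(p_n\otimes\beta)=p_n\otimes\alpha-(p_{n+1}\otimes\alpha)\tau_{w_n},
\]
which is the telescope of \eqref{eq:sequence}.
\end{proof}

\begin{exmp}\label{ex:small}
Let each $S_n$ be a single point.
Then $U$ is an augmented dg algebra with generators $a_n,b_n,s_n$ and relations $b_ma_n=0$, $s_n=a_{n+1}s_{n+1}b_{n+1}$, while $V=k[t^{1/3^\infty}]$.
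Take for $R$ the localisation of $V$ at $\fm$, the type of ring used in \cite{Kel94b}.
If $P$ is a finitely generated twisted $U$-module, then $P\otimes_U(C\otimes R)$ is a bounded complex of finitely generated free modules over a local ring, with contractible reduction; so it is contractible.
On the other hand, the telescopes \eqref{eq:sequence} are nonzero because $R$ is a domain.
By \cref{prop:image} we conclude that $\Dc(U)\neq\Dabs(U)$, although $U^\#$ has global dimension at most two.
\end{exmp}

\section{Realisation of dualisable categories}

We can now state the converse to \cref{thm:dualisable}.

\begin{thm}\label{thm:realisation}
Let $\cC$ be a dualisable linear category and $c$ a compact object of $\cC$, possibly zero.
There are a dg algebra $A$, with $A^\#$ of Hochschild dimension at most two, and a $k$-linear equivalence $\Dabs(A)\simeq\cC$ taking $A$ to $c$.

Consequently, the following conditions on a linear category are equivalent:
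\begin{enumerate}
\item it is dualisable;
\item it is equivalent to $\Dabs(A)$ for a curved dg algebra $A$ with $A^\#$ of finite global dimension;
\item it is equivalent to $\Dabs(A)$ for a dg algebra $A$ with $A^\#$ of left and right global dimension at most two.
\end{enumerate}
\end{thm}

We will present $\cC$ as a category $\cL(\tau)$.
By \cref{prop:image} it is then generated by the image of a functor defined on $\Tw(U)$, and it remains to enlarge $U$ so that this functor becomes fully faithful.
We deal with the last step first.

\subsection{Adjoining free generators}

In this subsection $U$ may be any dg algebra such that $U^\#$ has finite Hochschild dimension.
Then \cref{thm:pos} applies both to $U$ and to $U^{\op}\otimes U$.

\begin{prop}\label{prop:cells}
Any morphism of dg algebras $U\to E$ factors as $U\to A\to E$, where
\begin{enumerate}
\item $A^\#=U^\#*k\langle Z\rangle$ for a graded set $Z$;
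\item the functor $-\otimes_AE$ induces an equivalence between $H^0\Tw(A)$ and the localising subcategory of $H^0\Tw(E)$ generated by the modules $P\otimes_UE$, $P\in\Tw(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct dg algebras $U=A_0\subset A_1\subset\cdots$ with compatible morphisms $f_n\colon A_n\to E$.
Regard $K_n=\Cone(f_n)$ as a dg $U$-bimodule.
Choose a twisted $U$-bimodule $N_n$, with basis $Z_n$, and a closed morphism $N_n\to K_n$ which is invertible in $\Dabs(U^{\op}\otimes U)$.
Write its components as $-\phi$ and $\psi$.
Thus $\phi\colon N_n\to A_n$ has degree one, $\psi\colon N_n\to E$ has degree zero, and
\[
d\phi+\phi d=0,\qquad d\psi-\psi d=f_n\phi .
\]
Let $A_{n+1}$ be the free product over $U$ of $A_n$ and $T_U(N_n)$, and for $\nu\in N_n$ put
\[
d\nu=d_{N_n}\nu+\phi(\nu),\qquad f_{n+1}(\nu)=\psi(\nu).
\]
The two equations above say that $A_{n+1}$ is a dg algebra and $f_{n+1}$ is a morphism.
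The union $A$ of the $A_n$ satisfies (1), with $Z=\coprod_nZ_n$.
In particular $A^\#$ is free over $U^\#$ on either side.

The inclusion $N_n\to A_{n+1}$ is a null-homotopy of the composite $N_n\to K_n\to K_{n+1}$.
So $K_n\to K_{n+1}$ is zero in $\Dabs(U^{\op}\otimes U)$, and the telescope of these maps vanishes.
Therefore $\Cone(A\to E)$ is an absolutely acyclic $U$-bimodule.

Next we show that the \emph{induced} modules $P\otimes_UA$, $P\in\Tw(U)$, generate $H^0\Tw(A)$ as a localising subcategory.
The kernel $\Omega$ of the multiplication $A\otimes_UA\to A$ is a free graded $A$-bimodule on the elements $\partial z$, $z\in Z$, where $\partial x=x\otimes1-1\otimes x$.
The map $\partial$ is a $U$-bilinear derivation commuting with $d$.
Hence the sub-bimodule $\Omega_n$ generated by the $\partial z$ with $z\in Z_0\cup\dots\cup Z_{n-1}$ contains $\partial A_n$ and is closed under $d$, and
\[
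\Omega_{n+1}/\Omega_n\cong A\otimes_UN_n\otimes_UA
\]
as dg bimodules.
For a twisted $A$-module $Q$ we obtain an exact sequence of twisted modules
\[
0\to Q\otimes_A\Omega\to Q\otimes_UA\to Q\to0 .
\]
The middle term is induced, as $Q$ is twisted over $U$.
The left term is the union of the submodules $Q\otimes_A\Omega_n$, whose successive quotients are the induced modules $(Q\otimes_UN_n)\otimes_UA$.
Exact sequences of twisted modules are graded split, so they give triangles in the homotopy category, and the union is homotopy equivalent to the telescope.
This proves the claim.

Finally, consider the twisted $A$-modules $Q'$ for which the cone of $Q'\to Q'\otimes_AE$ is absolutely acyclic over $U$.
They form a localising subcategory by \cref{thm:pos}(1).
It contains the induced modules $P'\otimes_UA$, since the exact functor $P'\otimes_U-$ preserves absolute acyclicity.
So it contains every $Q'$.
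By \cref{thm:pos}(2), the map
\[
\Hom_A(Q,Q')\to\Hom_E(Q\otimes_AE,Q'\otimes_AE)
\]
is then a quasi-isomorphism for $Q=P\otimes_UA$, where it is identified with $\Hom_U(P,Q')\to\Hom_U(P,Q'\otimes_AE)$.
The modules $Q$ with this property also form a localising subcategory, so $-\otimes_AE$ is fully faithful.
It preserves direct sums and sends $P\otimes_UA$ to $P\otimes_UE$, and (2) follows.
\end{proof}

\subsection{Presentation by telescopes}

The next lemma is a strict form of Krause's description of smashing subcategories by idempotent ideals of morphisms \cite{Kra05}.

\begin{lem}\label{lem:presentation}
Let $\cC$ be a dualisable linear category and $c\in\cC$ a compact object.
There are a ternary system, a morphism of dg algebras $\tau\colon V\to R$, a closed idempotent $e\in R^0$, and an equivalence $\cC\simeq\cL(\tau)$ taking $c$ to $eR$.
\end{lem}

\begin{proof}
Embed $\cC$ in a compactly generated linear category so that the inclusion has a continuous right adjoint $\Gamma$.
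We may write the ambient category as $D(\cA)$, where $\cA$ is a small dg category closed under shifts and cones, and $H^0\cA$ is the category of all compact objects.
Since $\Gamma$ is continuous, $c$ is compact in $D(\cA)$, and so can be taken to lie in $\cA$.
Let $\cT$ be the set of closed morphisms of $\cA$ which, in $D(\cA)$, factor through an object of $\cC$.

Any morphism $X\to M$ with $X\in\cA$ and $M\in\cC$ factors as
\begin{equation}\label{eq:through}
X\xrightarrow{\,u\,}X'\to M,\qquad u\in\cT .
\end{equation}
Indeed, write $M$ as a filtered colimit of compact objects $X_i$.
Then $M=\Gamma M$ is also the colimit of the $\Gamma X_i$, so the given morphism factors as $X\to\Gamma X_i\to X_i\to M$ for some $i$.

It follows that every $u\colon X\to Y$ in $\cT$ is homotopic to a composite $X\to X'\to Y$ of two elements of $\cT$.
The difference between $u$ and this composite factors strictly through $\Cone(\id_X)$.
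Replacing $X'$ with the homotopy equivalent object $X'\oplus\Cone(\id_X)$, we make the factorisation of $u$ strict.
Doing this twice, choose for each $u\in\cT$ an equality $u=u_\lambda u_\mu u_\rho$ with all three factors in $\cT$.
Define a ternary system by $S_n=\cT\times\{n\}$ and $\lambda(u,n)=(u_\lambda,n+1)$, and similarly for $\mu$ and $\rho$.

Let $R$ be obtained by adjoining a unit to the algebra $\bigoplus_{X,Y}\cA(X,Y)$, and let $e_X\in R$ be the identity of $X$.
The modules $e_XR$ are compact and $\Hom_R(e_XR,e_YR)=\cA(X,Y)$.
So $D(\cA)$ is identified with the localising subcategory of $D(R)$ which they generate.
Put $e=e_c$ and $\tau_{(u,n)}=u$.

For $u\colon X\to Y$ in $\cT$, left multiplication by $u$ on $R$ is the direct sum of $u\colon e_XR\to e_YR$ and a zero map.
It therefore factors through $\cC$, and hence $\cL(\tau)\subset\cC$.
Conversely, let $M\in\cC$ be right orthogonal to $\cL(\tau)$.
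By \eqref{eq:through} and \cref{lem:factor}, every morphism from an object of $\cA$ to $M$ factors through $\cL(\tau)$ and so vanishes.
Thus $M=0$.
As $\cL(\tau)$ is generated by a set of objects, it is the whole of $\cC$.
\end{proof}

\begin{proof}[Proof of \cref{thm:realisation}]
Take the data of \cref{lem:presentation}, and let $U$ be the dg algebra of its ternary system.
Consider the dg $U$-$R$-bimodule
\[
W=eR\oplus(C\otimes R),
\]
where $U$ acts on the first summand through the augmentation.
Apply \cref{prop:cells} to the action $U\to E=\End_R(W)$.
The resulting dg algebra $A$ has Hochschild dimension at most two by \cref{prop:dimension}.

Since $W^\#$ is finitely generated and projective over $R^\#$, the dg functor $-\otimes_EW$ is fully faithful on $\Tw(E)$.
Hence $-\otimes_AW$ identifies $\Dabs(A)$ with the localising subcategory of the homotopy category of dg $R$-modules generated by the modules
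\[
P\otimes_UW\cong\bigl((P\otimes_Uk)\otimes eR\bigr)\oplus\bigl(P\otimes_U(C\otimes R)\bigr),\qquad P\in\Tw(U).
\]
By \cref{prop:image}, these are K-projective, they lie in $\cL(\tau)$, and the generators of $\cL(\tau)$ occur among their direct summands.
Localising subcategories are closed under direct summands, so the subcategory in question is $\cL(\tau)\simeq\cC$.
The equivalence is induced by a dg functor, and it takes $A$ to $W\simeq eR$.

This proves (1)$\Rightarrow$(3).
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is \cref{thm:dualisable}.
\end{proof}

\begin{rem}
By \cref{thm:dualisable}(3), the number two cannot be lowered.
Every compactly generated linear category is the coderived category of a curved coalgebra \cite{HL22}, and hence is $\Dabs$ of its cobar construction \cite[Theorem 6.7]{Pos11}, which is free as a graded algebra.
So, for curved dg algebras, global dimension at most one gives exactly the compactly generated categories, dimension at most two gives exactly the dualisable ones, and higher finite dimensions give nothing new.
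\end{rem}

\subsection{Comparison with Koszul duality}

Let $A$ be a dg algebra with $A^\#$ of finite global dimension.
By \cite{GL21}, the coderived category of its extended bar construction is $\Dc(A)$.
\Cref{thm:dualisable,thm:realisation} describe all the possibilities for the chain
\[
D(A)\subset\Dc(A)\subset\Dabs(A).
\]
The right term is an arbitrary dualisable category, the middle term is generated by all its compact objects, and the left term is generated by one arbitrary compact object.
The coderived category of a curved coalgebra over $k$ is always compactly generated \cite[Section 5.5]{Pos11}.
So whenever the second inclusion is proper, no other choice of coalgebra can be Koszul dual to the whole of $\Dabs(A)$.

\begin{exmp}
Let $X$ be a connected manifold and let $\cC$ be the category of sheaves on $X$ with values in $D(k)$.
It is dualisable, and its compact objects are described in \cite{Nee01, Efi24}.
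\begin{itemize}
\item If $X$ is not compact, then $\cC$ has no nonzero compact objects.
We obtain a dg algebra $A$ with $\Dabs(A)\simeq\cC$ over which every finitely generated twisted module is contractible.
The coderived category of its extended bar construction is zero.
\item If $X$ is compact, then the compact objects are the locally constant sheaves with perfect stalks.
Taking for $c$ the constant sheaf, we obtain a dg algebra $A$ quasi-isomorphic to the cochain algebra of $X$.
The category $D(A)$ is generated by the constant sheaf, $\Dc(A)$ is generated by the perfect local systems, just as for the de Rham algebra \cite{CHL21}, and $\Dabs(A)$ consists of all sheaves.
\end{itemize}
\end{exmp}

The algebras constructed so far are infinitely generated.
This is not the reason for the failure of compact generation, as the next result shows.
Its first relation is a variant of the one used by S\k{a}siada and Cohn to construct a simple radical ring \cite{SC67}.

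\begin{prop}\label{prop:fp}
Let $B$ have generators $x,y,z$ of degree zero and $\varepsilon$ of degree two, and relations
\[
x=yx^2z,\qquad \varepsilon x=x\varepsilon=0,\qquad \varepsilon y=y\varepsilon,\qquad \varepsilon z=z\varepsilon .
\]
Regard $B$ as a curved dg algebra with zero differential and curvature $\varepsilon$.
Then $B^\#$ has finite global dimension and $\Dc(B)\neq\Dabs(B)$.
\end{prop}

\begin{proof}
Put $r=x-yx^2z$ and $R=k\langle x,y,z\rangle/(r)$.
Let $I\subset R$ be the ideal generated by $x$, and $\bar R=R/I=k\langle y,z\rangle$.
Then $B=R\oplus\varepsilon\bar R[\varepsilon]$.
The word $yx^2z$ does not overlap itself, so by \cite{CS15} the presentation of $R$ gives a bimodule resolution
\[
0\to R\otimes kr\otimes R\to R\otimes(kx\oplus ky\oplus kz)\otimes R\to R\otimes R\to R\to0 .
\]
After tensoring with $\bar R$ on both sides, the first map sends the generator $r$ to the generator $x$.
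Hence $\bar R\otimes^{\mathbf L}_R\bar R\simeq\bar R$, that is, $I\otimes^{\mathbf L}_R\bar R=0$, and so $I\otimes^{\mathbf L}_RB\simeq I$.

As $R$ has global dimension at most two, $I$ has a projective resolution $u\colon P_1\to P_0$ of length one over $R$, and this remains a resolution after extending scalars to $B$.
Thus $B/I=\bar R[\varepsilon]$ has projective dimension at most two over $B$.
It is isomorphic to a shift of $\varepsilon B$, so $B/\varepsilon B=R$ has projective dimension at most three.
Any graded $B$-module $M$ is an extension of the $R$-module $M/M\varepsilon$ by the $\bar R[\varepsilon]$-module $M\varepsilon$.
Both of these algebras have global dimension at most two, so that of $B^\#$ is at most five.

Let $L$ be the quotient of the power series ring $k\langle\!\langle x,y,z\rangle\!\rangle$ by the two-sided ideal, not its closure, generated by $r$.
This is a local ring with residue field $k$, and we claim that $x\neq0$ in $L$.
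Otherwise $x=\sum_{i=1}^np_irq_i$ for some power series $p_i,q_i$.
Take $m>n$ and define integers $c_m=1$, $c_j=2c_{j+1}+2$.
Let the power series ring act on the free $k[[\theta]]$-module with basis $e_1,\dots,e_m$ by
\[
xe_j=\theta^{c_j}e_j,\qquad ze_j=\theta e_{j+1},\qquad ye_j=\theta e_{j-1},
\]
where $e_0=e_{m+1}=0$.
Then $re_j=0$ for $j<m$, so $r$ has rank one, whereas $x$ has rank $m$.
This contradicts $m>n$.

Consider the functor $-\otimes_BL$ associated with $B\to R\to L$.
For a twisted $B$-module $P$, expand the differential of $P\otimes_B\bar R[\varepsilon]$ as $d_0+d_1\varepsilon+\cdots$.
The equation $d^2=-\varepsilon$ gives $d_0d_1+d_1d_0=-1$, so $P\otimes_B\bar R$, and hence $P\otimes_Bk$, is contractible.
If $P$ is finitely generated then $P\otimes_BL$ is contractible as well, because $L$ is local.
So the functor vanishes on $\Dc(B)$.

On the other hand, the reduction $\bar u=u\otimes_R\bar R$ is invertible.
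The map $v=\varepsilon\bar u^{-1}\colon P_0\otimes_RB\to P_1\otimes_RB$ is well defined, since $\varepsilon I=0$, and it satisfies $uv=\varepsilon$ and $vu=\varepsilon$.
Hence $(P_0\oplus\Sigma P_1)\otimes_RB$ with differential $u-v$ is a graded-projective dg $B$-module.
Its image under $-\otimes_BL$ has zeroth cohomology $I\otimes_RL$, which maps onto a right ideal of $L$ containing $x\neq0$.
So this module does not lie in $\Dc(B)$.
\end{proof}

\begin{rem}
We do not know whether $\Dc(A)=\Dabs(A)$ when $A^\#$ is homologically smooth, that is, has a finite resolution by finitely generated projective bimodules.
\end{rem}

\end{document}
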